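\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prin}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tp}{\on{top}}
\newcommand{\bt}{\on{bot}}

\title{Toric Degenerations and Moduli of Hypersurface Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris, Mazur and Pandharipande asked whether the linear sections of a
smooth hypersurface vary maximally in moduli, and Patel, Riedl and Tseng
extended the problem to pullbacks under maps of any degree. We solve it
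for maps of large degree from $\P^k$, $k\geq 2$, for every smooth
hypersurface $X\subset\P^n$ of degree $d\geq 3$. More generally, on any
normal projective variety of dimension $k\geq 2$, a general divisor of
degree $de$, $e\gg 0$, is a pullback of $X$ if $n+1>d^k$. If $n+1<d^k$,
a general pullback determines both $X$ and the map.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $N=n+1\geq 2$, and let
$F\in\on{Sym}^dV^\vee$ be a form of degree $d\geq 3$ defining a smooth
hypersurface $X\subset\P V=\P^n$. Substituting linear forms for the
variables of $F$ gives the linear orbit of $X$ or, if fewer variables
are used, its linear sections. Lee, Patel and Tseng \cite{LPT} computed
equivariant classes of orbits of plane quartics, and deduced that the
moduli map $\mathbb G(2,4)\dashrightarrow M_3$ of a {\sl general}
quartic threefold has degree $510720$.

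Behind such a count lies a more basic question, raised by Harris, Mazur
and Pandharipande \cite{HMP}. Do the sections of an {\sl arbitrary}
smooth hypersurface have as many moduli as a count of parameters allows?
When they are too few to fill the moduli space, one can also ask whether
a general section remembers where it came from \cite{Pa}. Equivariant
classes cannot decide this. For the Fermat quartic threefold none of the
$510720$ planes survives, because by Clebsch's theorem a general plane
quartic is not a sum of five fourth powers.

Patel, Riedl and Tseng \cite{PRT} formulated the problem for
substitutions of any degree $e$. We answer both questions for all large
$e$, and we allow the source to be any normal projective variety. Let
$Y$ be such a variety, of dimension $k\geq 2$, with a very ample line
bundle $\mc O_Y(1)$. By a {\sl map of degree $e$} from $Y$ to $\P^n$ we
mean a nonzero $N$-tuple $f$ of sections of $\mc O_Y(e)$, up to scalar.
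A general one is a morphism if $n\geq k$. Sending $f$ to the divisor
$f^*X=\{F(f)=0\}$ defines a rational map
\[
\Phi_e:\P\big(V\otimes H^0(\mc O_Y(e))\big)\dashrightarrow|\mc O_Y(de)|.
\]
For large $e$, the ratio of the dimensions of source and target tends to
$(n+1)/d^k$. Our main result says that this ratio governs $\Phi_e$, with
no exceptional hypersurfaces.

\begin{thm}\label{main}
Given $Y$, $d$ and $n$, there is an integer $e_0$ such that the
following hold for all $e\geq e_0$ and every smooth hypersurface
$X\subset\P^n$ of degree $d$.
\begin{enumerate}
\item If $n+1>d^k$, then $\Phi_e$ is dominant.
\item If $n+1<d^k$ and $f$ is general, then $f^*X$ determines $X$ and
$f$. That is, if $f^*X=f'^*X'$ for some hypersurface $X'\subset\P^n$ of
degree $d$ and some map $f'$ of degree $e$, then $X'=\gamma X$ and
$f'=\gamma\circ f$ for some $\gamma\in PGL(V)$. In particular, the
general fiber of $\Phi_e$ over its image is an orbit of the finite group
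of projective automorphisms of $X$.
\end{enumerate}
\end{thm}

On projective space we also settle the boundary case, and dominance
requires no assumption on $e$.

\begin{thm}\label{projective}
If $n+1\geq d^k$, then for every $e\geq 1$ and every smooth
$X\subset\P^n$ of degree $d$, a general hypersurface of degree $de$ in
$\P^k$ is $f^*X$ for some morphism $f:\P^k\to\P^n$ of degree $e$.
\end{thm}

\subsection{Summary of Degenerations}
We cannot specialize $X$, since it is arbitrary. We break the source
instead. A finite projection reduces the problem to $\P^k$, and we
degenerate $(\P^k,\mc O(e))$ to a union of toric cells, nearly all of
them copies of $(\P^1)^k$. A map $f$ becomes a vector of $V$ at each
vertex of a grid. The differential of $\Phi_e$ becomes a triangular
linear system, with $N$ unknowns and $d^k$ equations at a typical
vertex.

\subsubsection{A single vertex}
Smoothness of $X$ forces each diagonal block of this system to have
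maximal rank. This already proves Theorem \ref{projective}. When
$N\neq d^k$ it gives more: the relevant blocks drop rank only in
codimension two.

\subsubsection{Many vertices}
Suppose there is an unwanted kernel or cokernel. From the codimension
two statement we deduce that a fixed proportion of its support imposes
independent conditions. The free parameters in a region lie only along
its boundary, so the support must grow exponentially with the radius of
the region. The grid grows polynomially, which is a contradiction.

\subsection{Application: Veronese sections of a smooth hypersurface}

\begin{cor}\label{moduli}
Let $n\geq k\geq 2$, and let $e$ be sufficiently large in terms of
$d,k,n$. For every smooth $X\subset\P^n$ of degree $d$, the
hypersurfaces $f^*X$, for morphisms $f:\P^k\to\P^n$ of degree $e$, vary
maximally in moduli. Their number of moduli is
\[
\min\left\{(n+1)\binom{e+k}{k},\ \binom{de+k}{k}\right\}-(k+1)^2.
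\]
\end{cor}

\begin{proof}
By Theorems \ref{main} and \ref{projective}, $\Phi_e$ is dominant or
generically finite. Its image is $PGL_{k+1}$-invariant. A general $f^*X$
is smooth by the Kleiman--Bertini theorem, so it is GIT stable.
\end{proof}

\begin{exmp}
Take $d=4$ and $k=2$. Every smooth quartic in $\P^{15}$ pulls back to
the general plane curve of degree $4e$, for every $e$. For large $e$ no
smooth quartic in $\P^{14}$ does. For every smooth quartic threefold,
the Fermat included, a single general pullback of large degree
determines the threefold.
\end{exmp}

\subsection{Related Work}

\subsubsection{Arbitrary smooth hypersurfaces}
For linear sections, dominance was proved in \cite{HMP} for very large
$n$, and by Starr \cite{St} for $n$ at least about $\binom{d+k-1}{k}$.
The closest predecessor of Theorem \ref{main}(2) is \cite{PRT}. It
proves maximal variation for plane curves $X$ and for hypersurfaces
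whose degree is large compared with $n$, with results stated for $e=1$
or $k=1$. For general $e$, dominance follows from the work of
Browning--Yamagishi \cite{BY} and Mishra \cite{Mi} on spaces of
morphisms $\P^k\to X$. Mishra's hypothesis is
$n+1>2^d(d-1)\binom{de+k-1}{k-1}$, which grows with $e$. His paper also
announces work of Hase-Liu on arbitrary sources.

\subsubsection{Fermat hypersurfaces}
For the Fermat form, Theorem \ref{projective} is the theorem of
Fr\"oberg, Ottaviani and Shapiro \cite{FOS} that a general form of
degree $de$ in $k+1$ variables is a sum of $d^k$ $d$-th powers. The rank
of $\Phi_1$ for the Fermat form on $\P^k$ is given by the
Alexander--Hirschowitz theorem \cite{AH}.

\subsubsection{Methods}
Toric and tropical degenerations were applied to secant varieties in
\cite{CDM,Dr}. The finiteness argument in Lemma \ref{finite} is of the
kind used for linear spaces in \cite{St,BR}. The idea that a new general
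parameter must lower a dimension unless something is constant comes from
the theory of joins \cite{Ad}. Deducing uniqueness from tangent spaces
is standard in that theory too; see \cite{CC}.

\subsection{Assumptions and remaining cases}
We work over $\CC$, with $d\geq 3$ and $k\geq 2$ throughout. We do not
settle the original case $e=1$, where the Fermat quartic threefold shows
that there are exceptions. We also leave open the case $n+1=d^k$ for
general $Y$. There the answer must depend on $Y$: by Riemann--Roch,
dominance fails for large $e$ if $Y$ is smooth and $K_Y$ has positive
degree.

\section{Preliminaries and Notation}

\subsection{Conventions}\label{conventions}
Let $g=\nabla F:V\to V^\vee$. Since $X$ is smooth, $g^{-1}(0)=\{0\}$. We
use three consequences.
\begin{enumerate}
\item[(S1)] If $g':V\to V^\vee$ is polynomial of degree less than $d-1$,
then $g+g'$ has finite fibers.
\item[(S2)] The Hessian determinant of $F$ is not identically zero.
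\item[(S3)] If $\theta:V\to V$ is polynomial of degree at most $1$ and
$\langle g,\theta\rangle=0$, then $\theta=0$.
\end{enumerate}
Indeed, the fibers in (S1) have no points at infinity, and (S2) holds
because $g$ is dominant. The partials of $F$ form a regular sequence, so
their syzygies are generated in degree $d-1\geq 2$; this gives (S3).

Fix a countable field $K\subset\CC$ over which $V$ and $F$ are defined.
For a finite set $B$, call $v=(v_\beta)\in V^B$ {\sl generic} if its
coordinates are algebraically independent over $K$. Let $K_\beta$ be the
field generated over $K$ by the coordinates of the $v_\alpha$ with
$\alpha\neq\beta$. A constructible condition on $b\in V$ that is defined
over $K_\beta$ and holds at $v_\beta$ holds for general $b$.

\subsection{The differential}
Let $S=\CC[X_0,\dots,X_k]$. For $f\in V\otimes S_e$, define
\[
\mu_{f,m}:V\otimes S_m\to S_{m+(d-1)e},\qquad
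\delta\mapsto\langle g(f),\delta\rangle .
\]
The differential of $f\mapsto F(f)$ is $\mu_{f,e}$. To pass from $\P^k$
to $Y$, and to recover $X$, we need nearby values of $m$ as well.

\begin{thm}\label{core}
There are $\varepsilon>0$ and $e_1$, depending only on $d,k,N$, such
that the following hold for general $f\in V\otimes S_e$.
\begin{enumerate}
\item If $N\geq d^k$ and $e\geq 1$, then $\mu_{f,e}$ is surjective.
\item If $N<d^k$ and $e\geq e_1$, then $\mu_{f,m}$ is injective for all
$m\leq(1+\varepsilon)e$.
\item If $N>d^k$ and $e\geq e_1$, then $\mu_{f,m}$ is surjective for all
$m\geq(1-\varepsilon)e$.
\end{enumerate}
\end{thm}

The three parts are proved in Sections \ref{degI}, \ref{degII} and
\ref{degIII}.

\subsection{The degenerate ring and its modules}
Put
\[
\Delta(m)=\{y\in\ZZ^k: 0\leq y_1\leq\dots\leq y_k\leq m\}.
\]
We index the monomials of $S_m$ by $y\in\Delta(m)$, writing
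$X^y=X_0^{y_1}X_1^{y_2-y_1}\cdots X_k^{m-y_k}$. Multiplying monomials
adds their indices.

\begin{defn}
Let $A$ be the graded ring with $A_0=\CC$ in which $A_j$, for $j\geq 1$,
has a basis of monomials $x^y$, $y\in\Delta(je)$. The {\sl position} of
$x^y\in A_j$ is $y/j\in[0,e]^k$. The product $x^yx^z$ is $x^{y+z}$ if
the two positions lie in a common closed unit cube of the lattice
$\ZZ^k$, and is zero otherwise. Elements of $\Delta(e)$ are called
{\sl vertices}.
\end{defn}

Given $p\geq 2$ with $e\geq 4p$, put $c=\lfloor e/p\rfloor-1$. The
{\sl cuts} $p,2p,\dots,cp$ divide $[0,e]$ into closed segments
$E_0,\dots,E_c$, each of length at least $p$ and less than $2p$.

\begin{defn}
Let $M^-\subset A$ be the ideal spanned by the monomials whose position
has no coordinate equal to a cut. For $s=(s_1,\dots,s_k)$ with
$0\leq s_1\leq\dots\leq s_k\leq c$, let $A(s)$ be the quotient of $A$ by
the span of the monomials with position outside
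$E_{s_1}\times\dots\times E_{s_k}$. Let $M^+=\bigoplus_sA(s)$.
\end{defn}

For $v\in V^{\Delta(e)}$, write $f_v=\sum_\alpha v_\alpha x^\alpha\in
V\otimes A_1$. For a graded $A$-module $M$, define
\[
\mu_v^M:V\otimes M_1\to M_d,\qquad
\delta\mapsto\langle g(f_v),\delta\rangle .
\]

\begin{prin}\label{principle}
Let $(M,\eta)$ be one of $(A,0)$, $(M^+,1)$, $(M^-,-1)$. Then
$\dim M_j=\dim S_{je+\eta c}$ for $j\geq 1$. For any $v$ and general
$f\in V\otimes S_e$,
\[
\on{rank}\mu_{f,e+\eta c}\geq\on{rank}\mu_v^M.
\]
\end{prin}

\begin{proof}
For an integer $0\leq a\leq e$, let $\kappa_a$ be $\eta$ times the
number of cuts in $[0,a]$, where a cut at $a$ itself counts one half.
(When $\eta=0$ no cuts are needed and $\kappa_a=0$.) For $j\geq 1$ put
\[
u_j(z)=\max_{1\leq a\leq e}
\left(az-j\binom a2-\kappa_1-\dots-\kappa_{a-1}\right),
\qquad 0\leq z\leq je+\eta c.
\]
The $a$-th and $(a+1)$-st linear functions agree at $z=ja+\kappa_a$.
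Hence the maximum is attained at $a$ exactly when $z$ lies in
\[
I_{j,a}=[\,j(a-1)+\kappa_{a-1},\ ja+\kappa_a\,].
\]
Let $w_j$ be the same function with all $\kappa_a=0$. Then
$w_i(y)+u_j(z)\geq u_{i+j}(y+z)$, with equality exactly when
$y\in[i(a-1),ia]$ and $z\in I_{j,a}$ for some $a$.

For $t\neq 0$, use the bases $t^{2\sum_lw_j(y_l)}X^y$ of $S_{je}$ and
$t^{2\sum_lu_j(z_l)}X^z$ of $S_{je+\eta c}$. The structure constants of
the ring $\bigoplus S_{je}$ and the module
$\bigoplus_{j\geq 1}S_{je+\eta c}$ are then nonnegative integer powers
of $t$. At $t=0$ the ring becomes $A$.

To identify the module, suppose $[a-1,a]\subset E_s$. Translation by
$-\eta s$ identifies the integers in $I_{j,a}$ with the integers in
$[j(a-1),ja]$, except that for $\eta=-1$ an endpoint equal to $j$ times
a cut is omitted. For $\eta=\pm1$, intervals $I_{j,a}$ belonging to
different segments share no integer. So the module becomes $M$ at $t=0$.

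Thus $\mu_v^M$ is the value at $t=0$ of a matrix of polynomials in $t$,
whose other values represent maps $\mu_{f,e+\eta c}$. Rank is lower
semicontinuous.
\end{proof}

\subsection{Heights}
A {\sl height} is a function $h:\{0,\dots,e\}\to\ZZ$ with
$|h(a)-h(a-1)|=1$ for all $a$. A {\sl peak} of $h$ is a local maximum
other than $0$ or $e$. For a vertex $\alpha$, put
$H(\alpha)=\sum_lh(\alpha_l)$.

For $x^y\in A_j$ with $j\geq 2$, define $\tp(y)$ and $\bt(y)$ as
follows. If $y_l/j$ is an integer, it is the $l$-th coordinate of both.
Otherwise their $l$-th coordinates are the two integers adjacent to
$y_l/j$, and $\tp(y)$ takes the one of greater height. Both rules are
weakly increasing in $y_l$, so $\tp(y)$ and $\bt(y)$ are vertices.

\begin{lem}\label{divisibility}
Let $x^y\in A_j$ with $j\geq 2$, and let $\alpha$ be a vertex.
\begin{enumerate}
\item If $x^\alpha$ divides $x^y$, then each $\alpha_l$ equals
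$\tp(y)_l$ or $\bt(y)_l$. Hence
\[H(\bt y)\leq H(\alpha)\leq H(\tp y),\]
with equality only for $\alpha=\bt y$ and $\alpha=\tp y$ respectively.
\item The product $x^{\tp y}x^{\bt y}$ divides $x^y$. In particular $A$
is generated by $A_1$.
\item If no coordinate of $\alpha$ is a peak, at most $j^k$ monomials of
$A_j$ have top $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $y_l/j$ is a strict convex combination of $\alpha_l$ and a point
in a unit interval with endpoint $\alpha_l$. So $|y_l/j-\alpha_l|<1$.

For (2), the function $z\mapsto z-\lfloor z/j\rfloor-\lceil z/j\rceil$
is weakly increasing on $\ZZ$, and maps the integers of $[j(a-1),ja]$
into $[(j-2)(a-1),(j-2)a]$. So $y-\tp y-\bt y$ indexes the required
cofactor.

In (3), either $y_l=j\alpha_l$, or $y_l/j$ lies in an open unit interval
whose higher endpoint is $\alpha_l$. There is at most one such interval,
so there are at most $j$ choices for $y_l$.
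\end{proof}

\section{Rank estimates at a single vertex}

This section is where the smoothness of $X$ enters. Let $B$ be a finite
set and $P=\CC[x_\beta:\beta\in B]$. For $v\in V^B$ write
$f=\sum v_\beta x_\beta$, so that $g(f)\in V^\vee\otimes P_{d-1}$.

\begin{lem}\label{finite}
For every nonzero $\psi\in P_{d-1}^\vee$, the scheme
$Z_\psi=\{v\in V^B:\psi(g(f))=0\}$ is a complete intersection of
codimension $N$.
\end{lem}

\begin{proof}
Choose $x\in P_1$ with $\psi(x^{d-1})=1$, and extend it to a basis of
$P_1$. If $b\in V$ is the coefficient of $x$ in $f$, then $\psi(g(f))$
is $g(b)$ plus terms of lower degree in $b$. By (S1), it vanishes for
finitely many $b$ once the other coefficients are fixed. Since $Z_\psi$
is a cone defined by $N$ equations, the lemma follows.
\end{proof}

For a nonzero subspace $\mc C\subset P_{d-1}^\vee$, consider the linear
map
\[
\Gamma_v:\mc C\to V^\vee,\qquad\psi\mapsto\psi(g(f)).
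\]
Its transpose sends $w\in V$ to the class of $\langle g(f),w\rangle$ in
$P_{d-1}/\mc C^\perp$.

\begin{prop}\label{rank}
Let $r=\dim\mc C$, and let $\mc D\subset V^B$ be the locus where
$\Gamma_v$ does not have maximal rank.
\begin{enumerate}
\item $\mc D$ is a proper closed subset.
\item If $r<N$, then $\mc D$ has codimension at least $2$.
\item The same holds if $r>N$, provided that for at least three
$\beta\in B$ the functional ``coefficient of $x_\beta^{d-1}$'' belongs
to $\mc C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mc I=\{(v,[\psi]):v\in Z_\psi\}\subset V^B\times\P\mc C$. By Lemma
\ref{finite}, it has dimension $\dim V^B+r-1-N$. Its fibers over $\mc D$
are nonempty of dimension at least $r-\min(r,N)$. Therefore
\[
\on{codim}\mc D\geq 1+N-\min(r,N),
\]
which proves (1) and (2).

In (3), $\mc I$ surjects onto $V^B$, so the preimage of $\mc D$ is a
proper closed subset of $\mc I$. The estimate therefore improves by one
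if $\mc I$ is irreducible.

Being Cohen--Macaulay with equidimensional fibers, $\mc I$ is flat over
$\P\mc C$. So is the family of projectivizations $\P Z_\psi$. In a flat
proper family, the geometrically integral fibers form an open set
\cite[Th\'eor\`eme 12.2.1]{EGA}. It thus suffices to find one integral
$Z_\psi$.

Take for $\psi$ the sum of the three given functionals. Then $Z_\psi$ is
the product of an affine space with
\[
\{g(v_1)+g(v_2)+g(v_3)=0\}\subset V^3.
\]
This complete intersection has finite fibers over $(v_1,v_2)\in V^2$. It
is smooth wherever the Hessian of $F$ is invertible at $v_1$ or at
$v_2$. By (S2) its singular locus has codimension at least $2$, so it is
normal. It is a cone, hence connected, hence integral.
\end{proof}

The next two lemmas say that a linear system with too many equations can
remain solvable as $v_\beta$ varies only for a trivial reason. In both
proofs we fix the $v_\alpha$ with $\alpha\neq\beta$, replace $v_\beta$
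by a variable $b\in V$, and write $f_b$ for the resulting $f$. Since the
fixed vectors are generic, a closed subset of $V^B$ defined over $K$
meets this copy of $V$ in at least its own codimension.

\begin{lem}\label{freshdual}
Suppose $\mc C$ is defined over $K$ and $\dim\mc C<N$. Let $v$ be
generic, $\beta\in B$ and $\psi\in\mc C$. If the covector
$\xi=\psi(g(f))$ is defined over $K_\beta$, then $\psi$ vanishes on
$x_\beta P_{d-2}$.
\end{lem}

\begin{proof}
The equation $\psi(b)(g(f_b))=\xi$ has a solution $\psi(b)\in\mc C$ for
general $b$. By Proposition \ref{rank}(2), its matrix is injective
outside a subset of codimension $2$. The solution is therefore unique
and regular there, so it is a polynomial in $b$, with
$\psi(v_\beta)=\psi$.

Write $\psi(b)=\sum\psi_{ij}(b)$, where $\psi_{ij}$ is homogeneous of
degree $i$ in $b$ and is supported on monomials of degree $j$ in
$x_\beta$. We may assume $\psi\neq 0$. Let $m$ be the largest value of
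$i+j$ that occurs. If $m>0$, the terms of degree $m$ in $b$ give
\begin{equation}\label{topterms}
\Big(\sum_{i+j=m}\psi_{ij}(b)\Big)(g(f_b))=0.
\end{equation}

Let $\mc C'$ be the span of the components of highest $x_\beta$-degree
of the elements of $\mc C$, so that $\dim\mc C'=\dim\mc C$. For each $i$
the sum $\sum_j\psi_{ij}(b)$ lies in $\mc C$, and hence
$\psi_{i,m-i}(b)\in\mc C'$. Now \eqref{topterms} contradicts Proposition
\ref{rank}(1) for $\mc C'$. So $m=0$.
\end{proof}

For the second lemma, let $B=\{0,1\}^k$ and let $Q=P/I$ be the
homogeneous coordinate ring of the Segre variety $(\P^1)^k$. It is a
domain, and $\dim Q_{d-1}=d^k$. The coefficient of $x_\beta^{d-1}$ is
well defined on $Q_{d-1}$ for each of the $2^k\geq 3$ elements
$\beta\in B$. So if $N<d^k$, Proposition \ref{rank}(3) shows that
\begin{equation}\label{cube}
V\to Q_{d-1},\qquad w\mapsto\langle g(f),w\rangle
\end{equation}
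is injective for $v$ outside a subset of codimension $2$.

\begin{lem}\label{fresh}
Suppose $N<d^k$. Let $v$ be generic, $\beta\in\{0,1\}^k$, and let
$\delta=\sum\delta_\alpha x_\alpha\in V\otimes Q_1$ satisfy
$\langle g(f),\delta\rangle=0$ in $Q_d$. If $\delta_\alpha$ is defined
over $K_\beta$ for all $\alpha\neq\beta$, then $\delta=0$.
\end{lem}

\begin{proof}
Put $\delta'=\sum_{\alpha\neq\beta}\delta_\alpha x_\alpha$. For general
$b$ there is a $w(b)\in V$ with
\begin{equation}\label{solve}
\langle g(f_b),\,\delta'+w(b)x_\beta\rangle\in I.
\end{equation}
As before, the injectivity of \eqref{cube} outside codimension $2$ makes
$w(b)$ a polynomial in $b$, with $w(v_\beta)=\delta_\beta$.

Suppose $w$ has degree $m\geq 2$, with leading part $w_m$. In
\eqref{solve}, replace $b$ by $\lambda b$ and $x_\beta$ by
$\lambda^{-1}x_\beta$, divide by $\lambda^{m-1}$, and let
$\lambda\to\infty$. We get
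\[
x_\beta\langle g(f_b),w_m(b)\rangle\in I',
\]
where $I'$ is spanned by the components of lowest $x_\beta$-degree of
the elements of $I$. If such a component is divisible by $x_\beta$, so
is the whole element of $I$. Hence $x_\beta$ is a nonzerodivisor modulo
$I'$, as it is modulo $I$, and $\langle g(f_b),w_m(b)\rangle\in I'$. But
$P_{d-1}/I'_{d-1}$ has dimension $d^k>N$, so Proposition \ref{rank}(1)
gives $w_m=0$. This contradiction shows that $w$ has degree at most $1$.

Evaluate \eqref{solve} at a point of the affine cone over $(\P^1)^k$
where $x_\beta\neq 0$. There $b\mapsto f_b$ is an affine automorphism of
$V$, and $\delta'+w(b)x_\beta$ is a vector field of degree at most $1$
annihilating $g$. It vanishes by (S3). Such points are dense, so
$\delta=0$.
\end{proof}

\section{Degeneration I: Breaking projective space into cells}
\label{degI}

\begin{proof}[Proof of Theorem \ref{core}(1)]
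By Principle \ref{principle}, it suffices to show that $\mu_v^A$ is
surjective for generic $v$. Use the height $h(a)=a$, which has no peaks.
For a vertex $\alpha$, let $W_\alpha\subset A_d$ be the span of the
monomials with top $\alpha$. By Lemma \ref{divisibility},
$\dim W_\alpha\leq d^k\leq N$ and
\[
x^\alpha A_{d-1}\subset
W_\alpha\oplus\bigoplus_{H(\alpha')>H(\alpha)}W_{\alpha'}.
\]
So $\mu_v^A$ is block triangular, with diagonal blocks $V\to W_\alpha$.

Each monomial $x^y$ of $W_\alpha$ is divisible by $x^\alpha$, and the
block sends $w$ to the coefficients of the monomials $x^{y-\alpha}$ in
$\langle g(f_v),w\rangle$. Since $A$ is generated by $A_1$, these
coefficients are linearly independent functionals on $P_{d-1}$, where
$B=\Delta(e)$. Every block is surjective by Proposition \ref{rank}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
The map $f\mapsto F(f)$ has surjective differential at a general point,
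so it is dominant. Since $n\geq k$, the morphisms form a dense open
subset of its source.
\end{proof}

\section{Degeneration II: Separating along the cuts}\label{degII}

\subsection{Framework}
In this section $N<d^k$. Choose an integer $\rho\geq 1$ with
\begin{equation}\label{rhoII}
(1+1/N)^\rho>(\rho+1)^k,
\end{equation}
and put $p=2\rho$. We study the module $M^+$, for generic $v$.

If $s_1<\dots<s_k$, then every lattice point of the box
$E_{s_1}\times\dots\times E_{s_k}$ is a vertex. Each unit cube of the
box gives a quotient ring of $A(s)$ isomorphic to the Segre ring $Q$.

\subsection{Vanishing on a box}

\begin{prop}\label{box}
If $s_1<\dots<s_k$, then $\mu_v^{A(s)}$ is injective.
\end{prop}

\begin{proof}
An element $\delta$ of the kernel assigns a vector $\delta_\alpha$ to
each vertex of the box, and satisfies the {\sl cube equation}
$\langle g(f_v),\delta\rangle=0$ in $Q_d$ on every unit cube. Let
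$\Sigma$ be the set of vertices at which some element of the kernel is
nonzero, and suppose $\beta\in\Sigma$.

Write $\mathbf 1=(1,\dots,1)$. The sides of the box have length at least
$2\rho$, and the cube equations are symmetric under reflections of the
coordinates. So we may assume that $\beta-\rho\mathbf 1$ lies in the
box. For $0\leq i\leq\rho$, put
\[
\Omega_i=\{\alpha:\beta-i\mathbf 1\leq\alpha\leq\beta\},
\qquad\sigma_i=|\Sigma\cap\Omega_i|.
\]

Fix $i\geq 1$, and list $\Omega_{i-1}$ as $\alpha^1,\alpha^2,\dots$ in
order of weakly increasing coordinate sum. Let $\Lambda_j$ be the space
of assignments $\delta$ on
\[(\Omega_i\setminus\Omega_{i-1})\cup\{\alpha^1,\dots,\alpha^j\}\]
that vanish at the points of $\Omega_i\setminus\Omega_{i-1}$ outside
$\Sigma$, and satisfy the cube equations on
$[\alpha^t-\mathbf 1,\alpha^t]$ for $t\leq j$. These cubes involve only
the listed vertices. We have
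\[\dim\Lambda_0=N(\sigma_i-\sigma_{i-1}).\]
The restriction $\Lambda_j\to\Lambda_{j-1}$ is injective, because
\eqref{cube} is.

Suppose this restriction is also surjective. The equations defining
$\Lambda_{j-1}$ do not involve $v_{\alpha^j}$, so $\Lambda_{j-1}$ has a
basis defined over $K_{\alpha^j}$. Applying Lemma \ref{fresh} to the
extensions of the basis vectors shows that every element of $\Lambda_j$
vanishes at $\alpha^j$. Elements of the kernel restrict to elements of
$\Lambda_j$, so $\alpha^j\notin\Sigma$.

The dimension therefore drops at every point of
$\Sigma\cap\Omega_{i-1}$, which gives
\[\sigma_{i-1}\leq N(\sigma_i-\sigma_{i-1}).\]
Since $\sigma_0=1$, we get $\sigma_\rho\geq(1+1/N)^\rho$. But
$\sigma_\rho\leq|\Omega_\rho|=(\rho+1)^k$, contradicting \eqref{rhoII}.
\end{proof}

\subsection{Proof of Theorem \ref{core}(2)}
The other summands of $M^+$ may contribute to the kernel, but they are
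small. Their monomials of degree $1$ correspond to points of
$\Delta(e+c)$ with two consecutive coordinates differing by less than
$2p$. There are at most $2kp(2e)^{k-1}$ of these. By Proposition
\ref{box} and Principle \ref{principle}, for general $f$,
\[
\dim\ker\mu_{f,e+c}\leq 2Nkp\,(2e)^{k-1}.
\]

Put $\varepsilon=1/(2p)$, and suppose $\mu_{f,m}$ kills some
$\delta\neq 0$ with $m\leq(1+\varepsilon)e$. Then $\mu_{f,e+c}$ kills
$\delta\cdot S_{e+c-m}$. Since $e+c-m\geq\varepsilon e-2$, this space
has dimension at least $(\varepsilon e-1)^k/k!$. That exceeds the bound
above once $e$ is large in terms of $N$ and $k$. \qed

\section{Degeneration III: Vanishing along the cuts}\label{degIII}

A cokernel cannot be enlarged by multiplication in the way a kernel can.
So this time we must treat all the cells, not only the cubes.

\subsection{Framework}
In this section $N>d^k$. Put $q=2k+3$ and $\Theta=(2dq)^k$. Choose an
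integer $\nu\geq 1$ with
\begin{equation}\label{rhoIII}
(1+1/\Theta)^\nu>(2d\nu q+1)^k,
\end{equation}
and put $\rho=\nu q$ and $p=k(2\rho+1)+2$. Let $v$ be generic.

\begin{prop}\label{ideal}
For $e\geq 4p$, the map $\mu_v^{M^-}$ is surjective.
\end{prop}

Since $c\geq e/(2p)$, Theorem \ref{core}(3) follows from this and
Principle \ref{principle}, with $\varepsilon=1/(2p)$. Here we use that
surjectivity of $\mu_{f,m}$ passes to larger $m$.

Call a vertex $\alpha$ {\sl free} if none of its coordinates is a cut,
that is, if $x^\alpha\in M^-$. Write $g(f_v)=\sum_z\gamma_zx^z$ with
$\gamma_z\in V^\vee$. Note that $\gamma_z$ depends only on those
$v_\beta$ for which $x^\beta$ divides $x^z$. A functional $\varphi$ on
$M^-_d$ annihilates the image of $\mu_v^{M^-}$ exactly when the relation
\begin{equation}\tag{$R_\alpha$}
\sum_{y\,:\,x^\alpha\mid x^y}\varphi(x^y)\,\gamma_{y-\alpha}=0
\end{equation}
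holds for every free vertex $\alpha$.

Let $\Sigma$ be the set of $y$ such that $\varphi(x^y)\neq 0$ for some
such $\varphi$. We suppose that there is a $y^0\in\Sigma$ and derive a
contradiction. All distances below are between positions, in the sup
norm.

Choose a height $h$ that decreases on $E_0$, increases on $E_c$, and on
each other segment rises to a single interior peak and then falls. Those
segments have $p-1>k(2\rho+1)$ interior integers, so we can place every
peak at distance more than $\rho$ from every coordinate of $y^0/d$. Each
cut is a local minimum of $h$. Hence $\tp(y)$ is free whenever
$x^y\in M^-_d$.

Fix a total order on the free vertices in which $H$ is weakly
decreasing.

\subsection{Active vertices}

\begin{defn}
A free vertex $\alpha$ is {\sl active} if there is a vertex $\beta$ such
that:
\begin{enumerate}
\item $\alpha$ is the first free vertex for which some $x^y$ with
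$y\in\Sigma$ is divisible both by $x^\alpha$ and by $x^\beta$;
\item every such $y$ has $\tp y=\alpha$ and $\bt y=\beta$.
\end{enumerate}
\end{defn}

\begin{lem}\label{active}
Every element of $\Sigma$ is within distance $q-1$ of an active vertex.
\end{lem}

\begin{proof}
Put $\ell(y)=H(\tp y)-H(\bt y)$, an integer between $0$ and $k$. Start
from any $y\in\Sigma$. If there is a $y'\in\Sigma$ with
$x^{\bt y}\mid x^{y'}$ and $\ell(y')>\ell(y)$, replace $y$ by $y'$. Each
step moves a distance at most $2$, and there are at most $k$ steps.

For the final $y$, put $\beta=\bt y$. If $y'\in\Sigma$ and $x^{y'}$ is
divisible by $x^\beta$ and by $x^{\alpha'}$, then Lemma
\ref{divisibility}(1) gives
\[
H(\alpha')\leq H(\tp y')=H(\bt y')+\ell(y')\leq H(\beta)+\ell(y)
=H(\tp y).
\]
Equality forces $\alpha'=\tp y'$ and $\beta=\bt y'$. Equality does occur
for the free vertex $\tp y$. So it occurs for the first free vertex
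$\alpha$ as in condition (1), and that vertex is active. It is within
distance $1$ of $\beta$, hence within distance $2k+2$ of the starting
point.
\end{proof}

\subsection{Proof of Proposition \ref{ideal}}
Let $\sigma_i$ be the number of elements of $\Sigma$ within distance $i$
of $y^0$. Fix an integer $i$ with $q-1\leq i\leq\rho$. Let
$\alpha^1,\alpha^2,\dots$ be the free vertices within distance $i$ of
$y^0$, in our chosen order.

Call $y\in\Sigma$ {\sl initial} if $x^y$ is divisible by some
$x^{\alpha^j}$ but $\tp y$ is not in the list. An initial $y$ has
distance more than $i-1$ and at most $i+1$ from $y^0$.

Let $\Lambda_j$ be the space of assignments of numbers $\varphi(x^y)$,
to the initial $y$ and to those $y\in\Sigma$ with
$\tp y\in\{\alpha^1,\dots,\alpha^j\}$, that satisfy
$(R_{\alpha^1}),\dots,(R_{\alpha^j})$. In these relations we omit the
terms with $y\notin\Sigma$. By Lemma \ref{divisibility}(1), they then
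involve only the assigned values. We have
\[\dim\Lambda_0\leq\sigma_{i+1}-\sigma_{i-1}.\]

Put $\alpha=\alpha^j$ and $B=\Delta(e)$. Let
$\mc C\subset P_{d-1}^\vee$ be spanned by the independent functionals
``coefficient of $x^{y-\alpha}$ in $A_{d-1}$'', for $y\in\Sigma$ with
$\tp y=\alpha$. No coordinate of $\alpha$ is a peak, so
$\dim\mc C\leq d^k<N$. The values assigned at step $j$ form an element
$\psi\in\mc C$, and $(R_\alpha)$ reads
\[
\psi(g(f_v))=\xi,
\]
where $\xi$ is minus the sum of the terms with $\tp y\neq\alpha$. By
Proposition \ref{rank}(1), the restriction $\Lambda_j\to\Lambda_{j-1}$
is injective.

We claim it is not surjective if $\alpha$ is active. Let $\beta$ be as
in the definition. By condition (1), the earlier relations do not
involve $v_\beta$, so $\Lambda_{j-1}$ has a basis defined over
$K_\beta$. By condition (2), the covector $\xi$ attached to each basis
vector is also defined over $K_\beta$. If every basis vector extended,
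Lemma \ref{freshdual} would show that $\psi$ vanishes on
$x_\beta P_{d-2}$ for every element of $\Lambda_j$.

Take $y\in\Sigma$ with $\tp y=\alpha$ and $\bt y=\beta$. By Lemma
\ref{divisibility}(2), $x^\beta$ divides $x^{y-\alpha}$, so we would
have $\varphi(x^y)=0$ on all of $\Lambda_j$. Every functional
annihilating the image of $\mu_v^{M^-}$ restricts to an element of
$\Lambda_j$, so this contradicts $y\in\Sigma$. The claim follows.

The list therefore contains at most $\sigma_{i+1}-\sigma_{i-1}$ active
vertices. On the other hand, at most $\Theta$ monomials of $A_d$ lie
within distance $q-1$ of a given vertex. By Lemma \ref{active}, the list
contains at least $\sigma_{i+1-q}/\Theta$ active vertices. Hence
\[
\sigma_{i+1}\geq\sigma_{i-1}+\frac{\sigma_{i+1-q}}{\Theta}
\geq\Big(1+\frac1\Theta\Big)\sigma_{i+1-q}.
\]
Since $\sigma_0=1$, we get $\sigma_{\nu q}\geq(1+1/\Theta)^\nu$. But
$\sigma_{\nu q}\leq(2d\nu q+1)^k$, contradicting \eqref{rhoIII}. \qed

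\section{Pullbacks to an arbitrary variety}

We now prove Theorem \ref{main}. Put
$R=\bigoplus_{t\geq 0}H^0(\mc O_Y(t))$. A finite linear projection
$Y\to\P^k$ makes $R$ a finitely generated torsion-free graded
$S$-module. Choose $a$, depending only on $Y$, such that $R$ is
generated in degrees at most $a$ and embeds in a direct sum of copies of
$S(a)$. For $f\in V\otimes R_e$, let $J_f\subset R_{(d-1)e}$ be the span
of the components of $g(f)$.

\subsection{Dominance}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $e\geq e_1$ with $\varepsilon e\geq a$, and take $f$ general in
$V\otimes S_e$. By Theorem \ref{core}(3),
\[
R_{de}=S_{de-a}R_a=J_fS_{e-a}R_a\subset J_fR_e.
\]
So the differential of the map $V\otimes R_e\to R_{de}$,
$f\mapsto F(f)$, is surjective at $f$.
\end{proof}

\subsection{Recovering the hypersurface and the map}
Assume $N<d^k$, and put $b=\dim\on{Sym}^dV^\vee$. Take $e\geq e_1$ with
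$\varepsilon e\geq a+b$; in particular $e\geq b$. A general
$f\in V\otimes R_e$ has the following two properties.
\begin{enumerate}
\item[(G1)] If $\delta\in V\otimes R_t$ with $t\leq e+b$ and
$\langle g(f),\delta\rangle=0$, then $\delta=0$.
\item[(G2)] No nonzero form of degree $d$ vanishes on $f$.
\end{enumerate}
Both are open conditions. The first holds for general $f\in V\otimes
S_e$, by Theorem \ref{core}(2) and the embedding of $R$. The second
holds because $f$ can take arbitrary values at $b$ distinct points of
$Y$.

\begin{lem}\label{saturation}
Assume (G1), and let $u\in R_{(d-1)e}$. If
$\{l\in R_e:ul\in J_fR_e\}$ has codimension at most $b$ in $R_e$, then
$u\in J_f$.
\end{lem}

\begin{proof}
For $t\leq e$, let $W_t=\{l\in R_t:ul\in J_fR_t\}$. For $l\in W_t$ write
$ul=\langle g(f),\delta(l)\rangle$ with $\delta(l)\in V\otimes R_t$. We
claim that if $W_t$ has codimension at most $j$, where
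$1\leq j\leq\min(t,b)$, then $W_{t-j}=R_{t-j}$. Applying this with
$(t,j)=(e,b)$, and then repeatedly with $j=1$, gives $W_0=R_0$, as
required.

Let $l\in R_{t-j}$. The space $U=\{s\in R_j:ls\in W_t\}$ has codimension
at most $j$. A subvariety of positive dimension imposes at least $j+1$
conditions on $R_j$. So the base locus of $U$ is finite, and has
codimension at least $2$ in $Y$. For nonzero $s,s'\in U$, property (G1)
gives
\[s'\delta(ls)=s\,\delta(ls').\]
Thus $\delta(ls)/s$ is independent of $s$, and is regular away from the
base locus of $U$. Since $Y$ is normal, it lies in $V\otimes R_{t-j}$.
Hence $l\in W_{t-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Consider the constructible set of triples $(f,F',f')$, with
$F'\in\on{Sym}^dV^\vee$ and $f,f'\in V\otimes R_e$, such that
$F'(f')=F(f)$ but $(F',f')$ is not in the $GL(V)$-orbit of $(F,f)$. We
must show that it does not dominate the space of $f$.

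Suppose it does. By generic smoothness, it contains a smooth locally
closed subvariety and a point of that subvariety at which the projection
to $f$ is submersive and $f$ satisfies (G1) and (G2). Put
$g'=\nabla F'$, and let $J'$ be the span of the components of $g'(f')$.
Differentiating $F(f)=F'(f')$ at this point gives
\[
J_fR_e\subset J'R_e+\{G(f'):G\in\on{Sym}^dV^\vee\}.
\]
By (G1), $\dim J_fR_e=N\dim R_e\geq\dim J'R_e$. Therefore
\[
\dim(J_fR_e+J'R_e)\leq\dim J'R_e+b\leq\dim J_fR_e+b.
\]
So every $u\in J'$ satisfies the hypothesis of Lemma \ref{saturation},
and $J'\subset J_f$.

Consequently there is a $T\in\on{End}(V)$ with
$\langle g'(f'),w\rangle=\langle g(f),Tw\rangle$ for all $w\in V$.
Euler's identity gives
\[
\langle g(f),f\rangle=d\,F(f)=d\,F'(f')=\langle g(f),Tf'\rangle,
\]
so $f=Tf'$ by (G1). By (G2) the components of $f$ are linearly
independent, so $T$ is invertible. The form $F'\circ T^{-1}-F$ vanishes
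on $f$, so it is zero by (G2). Thus $(F',f')=(F\circ T,T^{-1}f)$ lies in
the orbit of $(F,f)$, a contradiction.
\end{proof}

\end{document}
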